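# Exact design-based inference for ROC curves and quantile treatment effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design-based confidence intervals for causal receiver operating characteristic (ROC) curves and quantile treatment effects currently rest on normal approximations and local smoothness. Under complete randomization, we remove both requirements by checking whether two intervals of order statistics overlap. With equal arms, we prove that the classical interval obtained by inverting Mood's test, usually justified by a constant effect, covers the quantile treatment effect at its nominal level for every sample size and every finite population. For any allocation and any point of the ROC curve, we express the worst-case error as a longest path in a graph of polynomial size, which yields exact intervals. In large samples, the exact ROC intervals are no longer than the existing Neyman-type intervals, in the center and in the tails, and no valid interval for a quantile treatment effect is uniformly shorter than ours. We also give a covariate-adjusted ROC interval whose asymptotic validity needs no smoothness.

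## 1 Introduction

Randomized experiments support two kinds of design-based inference. Fisher's tests are exact, but turning them into intervals usually requires a model such as a constant effect. Neyman's intervals allow arbitrary heterogeneity, but are justified only asymptotically. The conflict is sharpest for distributional estimands, which are of interest precisely when effects vary. Li and Yu (2026) introduced the finite-population ROC curve, and Han and Wang (2026) studied the finite-population quantile treatment effect (QTE). Both require the outcome distributions to be locally linear. Li and Yu must also estimate a slope, with a separate estimator and a regular variation condition in the tail. This raises two questions: (i) Can intervals for these estimands have guaranteed coverage for every finite population? (ii) Must such a guarantee lengthen them?

We answer yes to the first question and, to first order, no to the second.

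First, we prove that Fisher's sharp null is least favorable for the two-sided quantile test in a balanced experiment. The resulting interval uses four order statistics and a hypergeometric table. It covers the QTE under arbitrary heterogeneity and ties, with no multiplicity correction for the two arms.

Second, we compute the exact size of the overlap test, for any allocation and any point of the ROC curve, by dynamic programming. This gives exact rank-based ROC intervals at every level, however extreme.

Third, we determine the lengths of these intervals. The ROC interval is asymptotically no longer than that of Li and Yu, and is shorter by up to 29% in balanced designs. The QTE interval attains a minimax lower bound. The argument also extends to covariate adjustment.

The closest exact result is due to Sudijono, Dobriban and Tchetgen Tchetgen (2026). They prove that Fisher's test is valid for a zero average effect with binary outcomes in balanced designs, and leave validity beyond binary outcomes as a challenge. We establish such validity for quantiles of arbitrary outcomes. Their comparison uses one fixed dichotomy of the outcomes, whereas our threshold is unknown and depends on the data. Other exact methods concern attributable effects (Rosenbaum, 2001), binary outcomes (Rigdon and Hudgens, 2015), or quantiles of individual effects (Caughey et al., 2023). Studentized randomization tests cover weak nulls asymptotically (Wu and Ding, 2021).

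The ingredients of our procedure are classical: the median test (Westenberg, 1948; Mood, 1950), its expression through two one-sample intervals (Hettmansperger, 1984), and finite-population quantile intervals (Sedransk and Meyer, 1978). Our limiting lengths correspond to the perfect-correlation variance bound of Neyman (1923), which Aronow, Green and Lee (2014) sharpened. Our contribution is the coverage theory, the exact calibration, and the optimality of the resulting QTE interval.

**Notation.** Write $|C|$ for the length of an interval or the size of a finite set, and $\Phi$ for the standard normal distribution function. Fix $\eta\in(0,1)$ and let $\zeta=\Phi^{-1}(1-\eta/2)$. All proofs are in the Supplementary Material below.

## 2 Framework

### 2.1 Estimands

Units $i=1,\dots,n$ have fixed real potential outcomes $Y_i(1)$ and $Y_i(0)$. A uniformly random set of $n_1$ units is treated ($Z_i=1$), the other $n_0$ are controls, and we observe $Y_i=Y_i(Z_i)$. Put $p_z=n_z/n$ and
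$$G_{z,n}(t)=n^{-1}|\{i:Y_i(z)>t\}|,\qquad G_{z,n}(t-)=n^{-1}|\{i:Y_i(z)\ge t\}|.$$
Let $F_{z,n}=1-G_{z,n}$, and let $\widehat G_{z,n}$ be the version of $G_{z,n}$ computed from arm $z$.

For each $t$, consider the rectangle $\prod_{z=0,1}[G_{z,n}(t),G_{z,n}(t-)]$. The rising diagonals of these rectangles form the *ROC graph* $\Gamma_n$, a monotone curve from $(0,0)$ to $(1,1)$. Their union is the *filled graph* $\overline\Gamma_n$. The empirical graph $\widehat\Gamma_n$ and its filled version are defined in the same way.

For $\alpha\in(0,1)$, the ROC value $R_n(\alpha)$ of Li and Yu is the height above $\alpha$ of the diagonal at $t=\inf\{y:G_{0,n}(y)\le\alpha\}$. For $v\in(0,1)$, the QTE is $\mathrm{QTE}_n(v)=F_{1,n}^{-1}(v)-F_{0,n}^{-1}(v)$.

Both estimands lead to the hypotheses
$$\mathcal H(k_0,k_1):\quad (k_0/n,k_1/n)\in\overline\Gamma_n ,$$
with integers $k_0,k_1$. The rectangles have corners in $n^{-1}\mathbb Z^2$, so $\mathcal H(\lceil n\alpha\rceil,\lceil nR_n(\alpha)\rceil)$ always holds. With $k=n-\lceil nv\rceil$, the shifted population $\{Y_i(1)-\mathrm{QTE}_n(v),\,Y_i(0)\}$ always satisfies $\mathcal H(k,k)$.

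### 2.2 The overlap test

Let $Y_{z,[j]}$ be the $j$th largest observed outcome in arm $z$, with $Y_{z,[0]}=\infty$ and $Y_{z,[n_z+1]}=-\infty$. Given integer windows $J_z=[l_z,u_z]\subset[0,n_z]$, define the real intervals
$$I_z=[Y_{z,[u_z+1]},\,Y_{z,[l_z]}],\qquad z=0,1.$$
The *overlap test* rejects when $I_0\cap I_1=\emptyset$. Equivalently, it rejects when the filled empirical graph misses the box $(J_0/n_0)\times(J_1/n_1)$. It depends only on pooled ranks. Its *size* is its largest rejection probability over all finite populations satisfying $\mathcal H(k_0,k_1)$.

Let $K_z$ be the hypergeometric number of arm-$z$ units in a fixed set of $k_z$ units. The equal-tailed window $J_z(\gamma)$ has endpoints
$$l_z=\max\{j:\mathbb P(K_z<j)\le\gamma/2\},\qquad u_z=\min\{j:\mathbb P(K_z>j)\le\gamma/2\}.$$
By Bonferroni's inequality, these windows give size at most $2\gamma$. The next two sections show how to remove the factor two.

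## 3 Exact inference

### 3.1 Balanced experiments

**Theorem 1.** *Let $n_1=n_0$ and $J_0=J_1=[l,u]$. For every finite population satisfying $\mathcal H(k,k)$,*
$$\mathbb P(I_0\cap I_1=\emptyset)\le\mathbb P(K\notin[l,u]),$$
*where $K$ is the number of treated units in a fixed set of $k$ units.*

Thus the comparison of two arms has the error bound of a single arm.

**Corollary 1.** *Let $n_1=n_0$, $k=n-\lceil nv\rceil$ and $[l,u]=J_1(\eta)$. For every finite population,*
$$\mathbb P\Big\{Y_{1,[u+1]}-Y_{0,[l]}\le \mathrm{QTE}_n(v)\le Y_{1,[l]}-Y_{0,[u+1]}\Big\}\ge\mathbb P(l\le K\le u)\ge1-\eta .$$
*The first inequality is an equality if the effect is constant and the control potential outcomes are distinct.*

Here $l+u=k$. For distinct observations, the test therefore rejects exactly when the number of treated units among the $k$ largest falls outside $[l,u]$. This is the Fisher randomization test with Mood's statistic. For example, with six units per arm, $[Y_{1,[5]}-Y_{0,[2]},\,Y_{1,[2]}-Y_{0,[5]}]$ always covers the median effect with probability at least $850/924\approx0.92$.

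The result is specific to finite-population inference. For independent samples from two distributions with a common median, the test is not valid when the scales differ (Pratt, 1964). If one distribution is much more concentrated, the count is nearly binomial, with twice the hypergeometric variance, and a nominal 5% test has level near 17%.

### 3.2 Arbitrary allocations and ROC values

For sets of units $A$ and $B$, define
$$x(A)=\sum_{i\in A}Z_i,\qquad y(B)=\sum_{i\in B}(1-Z_i).$$
Their joint law depends only on the *state* $\mathbf s=(|A|,|B|,|A\cap B|)$. Let
$$g^+(\mathbf s)=\mathbb P\{x(A)\le u_1,\ y(B)<l_0\},\qquad g^-(\mathbf s)=\mathbb P\{x(A)<l_1,\ y(B)\le u_0\}.$$
Draw an edge $\mathbf s\to\mathbf s'$ whenever adding one unit to $A$ or to $B$ can turn $\mathbf s$ into $\mathbf s'$. Give it weight $g^+(\mathbf s)-g^+(\mathbf s')$ if $A$ grows, and $g^-(\mathbf s)-g^-(\mathbf s')$ if $B$ grows.

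**Theorem 2.** *The size of the overlap test for $\mathcal H(k_0,k_1)$ equals the largest weight of a path from $(0,0,0)$ to $(n,n,n)$ that visits a state with $|A|=k_1$ and $|B|=k_0$. It is attained by a population without ties, and can be computed from $O(n^4)$ hypergeometric probabilities and distribution function values.*

**Algorithm 1** (exact test of $\mathcal H(k_0,k_1)$).

1. For $\gamma\in\{\eta j/(2n):j=n,\dots,2n\}$, obtain the size of the test with windows $J_0(\gamma),J_1(\gamma)$ from Theorem 2. The size is monotone in $\gamma$, so bisection suffices.
2. Let $\gamma_n(k_0,k_1)$ be the largest such $\gamma$ with size at most $\eta$. The value $\eta/2$ always qualifies.
3. Run the overlap test with the corresponding windows.

Let $C_n^Q(v)$ be the set of differences $I_1-I_0$ for $k_0=k_1=n-\lceil nv\rceil$. Let $C_n^R(\alpha)$ be the convex hull of the intervals $[(k_1-1)/n,k_1/n]$ for which $\mathcal H(\lceil n\alpha\rceil,k_1)$ is accepted.

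**Corollary 2.** *For every finite population, every allocation and all $v,\alpha\in(0,1)$, each of $C_n^Q(v)$ and $C_n^R(\alpha)$ covers its estimand with probability at least $1-\eta$.*

In a balanced design, Theorem 1 gives $\gamma_n(k,k)=\eta$. No calibration is then needed for the QTE or for the ROC diagonal.

## 4 Length and efficiency

From now on, $n\to\infty$ with $p_0$ and $p_1$ bounded away from zero. Define the hypergeometric standard error
$$\sigma_z(v)=\left\{\frac{(1-p_z)\,v(1-v)}{p_z(n-1)}\right\}^{1/2}.$$

**Theorem 3.** *If $k_z(n-k_z)/n\to\infty$ for $z=0,1$, then $\gamma_n(k_0,k_1)\to\eta$.*

The multiplicity correction therefore vanishes for every allocation and every position on the curve, provided the tail counts diverge. The next two assumptions serve only to describe lengths.

**Assumption 1.** The level $\alpha=\alpha_n$ satisfies $n\alpha(1-\alpha)\to\infty$, and $R_n=R_n(\alpha)\in(0,1)$. Write $\sigma_0=\sigma_0(\alpha)$ and $\sigma_1=\sigma_1(R_n)$. There are slopes $r_n\ge0$ such that $L_n=\sigma_1+r_n\sigma_0=o\{R_n(1-R_n)\}$ and, for every $M>0$,
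$$\sup\big\{|v_1-R_n-r_n(v_0-\alpha)|:(v_0,v_1)\in\overline\Gamma_n,\ |v_0-\alpha|\le M\sigma_0\big\}=o(L_n).$$

**Assumption 2.** The level $v$ is fixed and $p_1$ converges. With $\theta_{z,n}=F_{z,n}^{-1}(v)$, there are $f_0,f_1>0$ such that, for every $M>0$,
$$\sup_{|t|\le M}\big|\sqrt n\{F_{z,n}(\theta_{z,n}+t/\sqrt n)-v\}-tf_z\big|\to0,\qquad z=0,1.$$

Assumption 1 expresses on the ROC scale the local linearity that Li and Yu impose in their Assumption 2 for fixed $\alpha$, and in their Assumption 6 for the tail. Assumption 2 is its analogue for quantiles.

**Theorem 4.** *(i) Under Assumption 1, $|C_n^R(\alpha)|/(2\zeta L_n)\xrightarrow{p}1$.*

*(ii) Under Assumption 2, with $p_z$ denoting its limit,*
$$\sqrt n\,|C_n^Q(v)|\xrightarrow{p}\ell^*=2\zeta\sqrt{v(1-v)}\left(\frac{\sqrt{p_0/p_1}}{f_1}+\frac{\sqrt{p_1/p_0}}{f_0}\right).$$

To compare with Li and Yu, put $V_0=\alpha(1-\alpha)$ and $V_1=R_n(1-R_n)$. Then
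$$(n-1)L_n^2=\left(\frac{V_1}{p_1}+\frac{r_n^2V_0}{p_0}\right)-\big(\sqrt{V_1}-r_n\sqrt{V_0}\big)^2. \tag{1}$$
To first order, the first bracket is the variance used in their interval. The exact interval is thus asymptotically no longer than theirs. In a balanced design, the ratio of lengths tends to $1/\sqrt2$ when one of $V_1$ and $r_n^2V_0$ dominates, as happens in their tail model whenever the tail index differs from one.

For the QTE, no uniform improvement is possible. Let $F_0,F_1$ be continuous distribution functions with positive continuous derivatives near their $v$-quantiles $\theta_0,\theta_1$. Let $\mathcal S$ be the set of sequences of populations that satisfy $\sup_y|F_{z,n}(y)-F_z(y)|\to0$ and Assumption 2 with $f_z=F_z'(\theta_z)$.

**Theorem 5.** *Suppose that intervals $C_n$, computed from the observed data, have asymptotic coverage at least $1-\eta$ for $\mathrm{QTE}_n(v)$ along every sequence in $\mathcal S$. Then for every $\ell<\ell^*$ there is a sequence in $\mathcal S$ along which $\mathbb P(\sqrt n|C_n|>\ell)$ does not tend to zero.*

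The competitor may know $F_0$ and $F_1$, and needs only asymptotic validity under smoothness. Even so, it cannot uniformly beat an interval that is exact for all populations.

## 5 Covariate adjustment

Let the covariates $X_i\in\mathbb R^d$ be standardized to have population mean zero and $n^{-1}\sum_iX_iX_i^\top=\mathrm{Id}$. Write $\bar X_z$ for their mean in arm $z$. We allow $d=0$.

Following Li and Yu, define the weights
$$W_{i,z}(v)=\mathbb I\{Y_i(z)>t\}+\lambda\,\mathbb I\{Y_i(z)=t\},$$
with $t$ and $\lambda\in[0,1]$ chosen to make their population mean $v$. Define $\widehat W_i(v)$ in the same way within the arm of unit $i$. We adjust each arm separately, in the spirit of Lin (2013):
$$\widehat\beta_z(v)=\frac1{n_z}\sum_{Z_i=z}X_i\{\widehat W_i(v)-v\},\qquad \widehat\omega_z^2(v)=\max\left\{0,\ 1-\frac{\|\widehat\beta_z(v)\|^2}{v(1-v)}\right\}.$$
Let $\mathcal B_z(v)$ be the interval $v+\widehat\beta_z(v)^\top\bar X_z\pm\zeta\,\widehat\omega_z(v)\sigma_z(v)$. Let $C_n^{\rm adj}(\alpha)$ be the convex hull of all $\rho\in(0,1)$ for which $\widehat\Gamma_n$ meets $\mathcal B_0(\alpha)\times\mathcal B_1(\rho)$. It uses only ranks and covariates.

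With $(v_0,v_1)=(\alpha,R_n)$, set $\beta_z=n^{-1}\sum_iX_iW_{i,z}(v_z)$ and $\omega_z^2=1-\|\beta_z\|^2/V_z$.

**Assumption 3.** The dimension $d$ is fixed, $\max_i\|X_i\|^2/n\to0$, and $\liminf\omega_z>0$ for $z=0,1$.

**Theorem 6.** *Under Assumption 3, the following hold.*

*(i) If $nV_0\to\infty$ and $nV_1\to\infty$, then $\liminf\mathbb P\{R_n\in C_n^{\rm adj}(\alpha)\}\ge1-\eta$.*

*(ii) Under Assumption 1, $|C_n^{\rm adj}(\alpha)|/\{2\zeta(\omega_1\sigma_1+r_n\omega_0\sigma_0)\}\xrightarrow{p}1$.*

Part (i) allows arbitrary ties, kinks and tail behavior, and does not require the outcome distributions to converge. Under the conditions of Li and Yu, $\omega_z^2V_z$ is to first order the smallest residual variance attainable by linear adjustment in arm $z$. Identity (1), with $\omega_z^2V_z$ in place of $V_z$, then shows that our adjusted interval is asymptotically no longer than theirs.

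## 6 Discussion

Our guarantees are two-sided and pointwise. We do not bound each direction of error by $\eta/2$, and we do not construct simultaneous bands. The adjusted interval is only asymptotically valid. The exact ROC interval treats ties conservatively and can be long for coarse outcomes. Algorithm 1 takes polynomial time, but we have not implemented it; for large $n$, Theorem 6 with $d=0$ offers a direct alternative.

Theorem 5 concerns the QTE only. For the ROC curve, the largest randomization variance compatible with the marginals multiplies the cross term of $L_n^2$ by
$$\varrho=\exp\{-|\operatorname{logit}R_n-\operatorname{logit}\alpha|/2\}.$$
Our limiting length exceeds that of the Wald interval based on this variance by a factor of at most $\{2/(1+\varrho)\}^{1/2}$. This factor is one on the diagonal, and about $1.05$ at $(\alpha,R_n)=(0.05,0.076)$, a value from the application of Li and Yu.

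# Supplementary Material

## A Exact results

### A.1 Proof of Theorem 2 and Corollary 2

List the $2n$ potential outcomes in nonincreasing order. Let $A_t$ and $B_t$ be the sets of units whose treated and control potential outcomes, respectively, are among the first $t$. Under $\mathcal H(k_0,k_1)$, ties can be ordered so that $|A_{t_0}|=k_1$ and $|B_{t_0}|=k_0$ at $t_0=k_0+k_1$. The states of $(A_t,B_t)$ then form a path of the kind in Theorem 2.

Put $(x_t,y_t)=(x(A_t),y(B_t))$. This random walk goes from $(0,0)$ to $(n_1,n_0)$, and each step increases at most one coordinate, by one. If it lies in $J_1\times J_0$ at time $t$, then the $t$th listed value belongs to $I_0\cap I_1$. (For $t=0$, use any larger number.) Taking $t=t_0$ gives the Bonferroni bound.

Without ties the converse also holds. A point of $I_0\cap I_1$ equals at most one listed value, and the walk lies in the box just before or just after passing that point.

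The walk misses the box exactly when it visits one of
$$\mathcal V^+=\{x>u_1,\ y<l_0\},\qquad \mathcal V^-=\{x<l_1,\ y>u_0\}.$$
To see this, consider the first time at which $x\ge l_1$ and $y\ge l_0$. By monotonicity, the walk can enter $\mathcal V^+\cup\mathcal V^-$ at most once.

It enters $\mathcal V^+$ at a given step exactly when that step enlarges $A$ and takes the walk out of $\{x\le u_1,\ y<l_0\}$. The probability of this event is the decrease in $g^+$. The same holds for $\mathcal V^-$, $B$ and $g^-$. Hence the probability of missing the box equals the weight of the path.

Conversely, every path of states is realized by some sequence of sets. Assigning the values $2n,2n-1,\dots,1$ in that order gives a population without ties. This proves the formula for the size.

There are $O(n^3)$ states, each with at most four outgoing edges, and the graph is acyclic. An edge adding unit $i$ to $A$ has weight $\mathbb P\{Z_i=1,\ x(A)=u_1,\ y(B)<l_0\}$. Conditioning on $x(A\cap B)$ writes this as a sum of $O(n)$ hypergeometric terms. Edges enlarging $B$ are similar, so dynamic programming gives the stated bound.

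Corollary 2 follows from the two identities at the end of Section 2.1. ∎

### A.2 Proof of Theorem 1 and Corollary 1

Let $n=2m$. The first lemma starts by exchanging the roles of the population and the assignment, a counting device also used by Sudijono et al. (2026).

**Lemma 1.** *If $|A|\ge|B|$ and $r\ge s$, then*
$$\mathbb P\{x(A)=r,\ y(B)=s\}\ge\mathbb P\{x(A)=s,\ y(B)=r\},$$
*with equality when $|A|=|B|$.*

*Proof.* We may assume $0\le s\le r\le m$. Let $(a,b,c)$ be the state. The probabilities are unchanged if we fix the treated set $T$ and draw $(A,B)$ uniformly among pairs with this state.

To count the pairs with $x=r$ and $y=s$, first choose $A\cap T$ and $B\setminus T$, in $\binom mr\binom ms$ ways. Then choose:

- the $i$ units of $A\cap T$ that lie outside $B$;
- the $j$ units of $B\setminus T$ that lie outside $A$;
- the $i'$ controls outside $B$ that lie in $A$;
- the $j'$ treated units outside $A$ that lie in $B$.

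The pair has the right state exactly when
$$i+j=r+s-c,\qquad i'+j'=a+b-c-r-s,\qquad (i-j)+(i'-j')=a-b.$$
Subject to the first two constraints, define
$$f(i-j)=\binom ri\binom sj,\qquad h(i'-j')=\binom{m-s}{i'}\binom{m-r}{j'}.$$
The count is $\binom mr\binom ms(f*h)(a-b)$. Exchanging $r$ and $s$ reflects both $f$ and $h$, so the other count is $\binom mr\binom ms(f*h)(b-a)$. This proves the case of equality.

The function $f$ is log-concave, hence unimodal, on its parity class. Moreover $f(e)\ge f(-e)$ for $e\ge0$, because $\binom ri\binom sj\ge\binom rj\binom si$ when $r\ge s$ and $i\ge j$. Each nonempty set $\{f>w\}$, $w\ge0$, is therefore a progression of step two with nonnegative midpoint. The same is true of $h$, since $m-s\ge m-r$.

The convolution of the indicators of two such progressions is symmetric and unimodal on its parity class, with nonnegative center. Its value at $a-b\ge0$ is thus at least its value at $b-a$. Integrating over the level sets completes the proof. ∎

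Take $J_0=J_1=[l,u]$ and write $D(A,B)=g^+-g^-$.

**Lemma 2.** *The function $\max(D,0)$ does not increase when $B$ grows, and $\max(-D,0)$ does not increase when $A$ grows.*

*Proof.* Suppose $|A|>|B|$ and $j\notin B$. Then $D(A,B)-D(A,B\cup\{j\})$ equals
$$\mathbb P\{x(A)\le u,\ y(B)=l-1,\ Z_j=0\}-\mathbb P\{x(A)\le l-1,\ y(B)=u,\ Z_j=0\}. \tag{2}$$
We show that this is nonnegative.

Enlarge $A$ to the whole population one unit at a time, with typical step $A'\to A'\cup\{i\}$. The event $\{x(A)\le w\}$ is the disjoint union of the events $\{x(A')=w,\ Z_i=1\}$ and the deterministic event $\{m\le w\}$. The last event is empty for $w=l-1$. Hence (2) is at least the sum over the steps of
$$\mathbb P\{x(A')=u,\ y(B)=l-1,\ Z_i=1,\ Z_j=0\}-\mathbb P\{x(A')=l-1,\ y(B)=u,\ Z_i=1,\ Z_j=0\}.$$
The term with $i=j$ vanishes. For $i\ne j$, condition on $Z_i=1$ and $Z_j=0$. The remaining units form a balanced experiment, in which
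$$x(A')=x(A'\setminus\{j\}),\qquad y(B)=y(B\setminus\{i\}),\qquad |A'\setminus\{j\}|\ge|B\setminus\{i\}|.$$
Lemma 1 shows that the term is nonnegative.

So $D$ does not increase as $B$ grows, until $|B|=|A|$. At that point $D=0$ by Lemma 1. It follows that $D\ge0$ whenever $|A|\ge|B|$. Replacing each $Z_i$ by $1-Z_i$ gives $D(A,B)=-D(B,A)$, so $D\le0$ whenever $|A|\le|B|$. These facts prove the first claim, and antisymmetry gives the second. ∎

*Proof of Theorem 1.* Use the sets and the walk of Section A.1, and write $(x,y)=(x_{t_0},y_{t_0})$. Define the potential
$$\Psi=\max(g^+,g^-)=g^++\max(-D,0)=g^-+\max(D,0).$$
By Lemma 2, the weight of every edge is at most the decrease of $\Psi$ along it. At time $t_0$ both sets have size $k$, so $\Psi=g^+$. Summing over the later edges gives
$$\mathbb P(\text{the walk enters }\mathcal V^+\cup\mathcal V^-\text{ after }t_0)\le\mathbb P(x\le u,\ y<l).$$

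Now reverse time and take the complements of $A_t$ and $B_t$. The walk becomes $(m-x_t,m-y_t)$, the window becomes $[m-u,m-l]$, and $\mathcal V^+$ and $\mathcal V^-$ exchange roles. The same bound gives
$$\mathbb P(\text{the walk has entered and left }\mathcal V^+\cup\mathcal V^-\text{ by }t_0)\le\mathbb P(x\ge l,\ y>u).$$

The only other way to miss the box is to be in $\mathcal V^+\cup\mathcal V^-$ at time $t_0$. The rejection probability is therefore at most
$$\mathbb P(x\le u,y<l)+\mathbb P(x>u,y<l)+\mathbb P(x\ge l,y>u)+\mathbb P(x<l,y>u)=\mathbb P(y\notin[l,u]).$$
Finally, $y$ has the law of $K$. ∎

*Proof of Corollary 1.* Apply Theorem 1 to the shifted population of Section 2.1. Under a constant effect, that population satisfies the sharp null. Since $l+u=k$ and the outcomes are distinct, the test then rejects exactly when the number of treated units among the $k$ highest units lies outside $[l,u]$. ∎

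## B Large-sample results

### B.1 A Gaussian inequality

**Lemma 3.** *Let $\Gamma\subset\mathbb R^2$ be a continuous curve through the origin, nondecreasing in both coordinates, along which the sum of the coordinates takes every real value. Let $\xi=(\xi_0,\xi_1)$ be centered Gaussian with variances at most one. Then, for $w>0$,*
$$\mathbb P\{\operatorname{dist}_\infty(\xi,\Gamma)\le w\}\ge2\Phi(w)-1 .$$

*Proof.* Put $S=\xi_0+\xi_1$, and let $(\varphi(S),S-\varphi(S))$ be the point of $\Gamma$ with coordinate sum $S$. Its distance from $\xi$ is $|\xi_0-\varphi(S)|$, and $\varphi(S)$ lies between $0$ and $S$.

Write $\xi_0=N+bS$, with $N$ centered Gaussian and independent of $S$. Then $\xi_1=(1-b)S-N$, and
$$|bS-\varphi(S)|\le b^*|S|,\qquad b^*=\max(|b|,|1-b|).$$
The probability $\mathbb P(|N+\mu|\le w)$ is nonincreasing in $|\mu|$. Conditioning on $S$ therefore gives
$$\mathbb P\{|\xi_0-\varphi(S)|\le w\}\ge\mathbb P(|N+b^*S|\le w).$$
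The variable $N+b^*S$ has the law of $\xi_0$ or of $\xi_1$. ∎

For a curve with one right angle and unit variances, equality reflects the known fact that the squared minimum of two correlated standard normals is $\chi^2_1$ (Roberts, 1966).

### B.2 Coverage along an arbitrary curve

Let $U_z(v)=n_z^{-1}\sum_{Z_i=z}W_{i,z}(v)$ and $e_z(v)=U_z(v)-v$. Each $U_z$ is continuous and nondecreasing. The map $U=(U_0,U_1)$ takes $\Gamma_n$ onto $\widehat\Gamma_n$, and $\overline\Gamma_n$ onto the filled empirical graph.

**Lemma 4.** *If $nh_n\to\infty$, then for any centers $v_n$ and any fixed $M$,*
$$\sup_{|v-v_n|\le Mh_n}|e_z(v)-e_z(v_n)|=o_P(h_n).$$

*Proof.* The differences $W_{i,z}(v)-W_{i,z}(v_n)$ share a sign, are bounded by one, and have mean $v-v_n$. Hence $e_z(v)-e_z(v_n)$ has mean zero and variance $O(h_n/n)=o(h_n^2)$. Apply Chebyshev's inequality on a grid of mesh $\varepsilon h_n$. Monotonicity of $U_z$ bounds the additional error between grid points by $\varepsilon h_n$. ∎

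**Lemma 5.** *Suppose that $nv_z(1-v_z)\to\infty$ for $z=0,1$ and that Assumption 3 holds at $(v_0,v_1)$. Write $\sigma_z=\sigma_z(v_z)$. Let $\Gamma$, which may depend on $n$, be a continuous monotone curve from $(0,0)$ to $(1,1)$ through $(v_0,v_1)$. If the intervals $\mathcal B_z$ have endpoints $v_z+\beta_z^\top\bar X_z\pm\zeta\omega_z\sigma_z+o_P(\sigma_z)$, then*
$$\liminf\mathbb P\{U(\Gamma)\text{ meets }\mathcal B_0\times\mathcal B_1\}\ge1-\eta .$$

*Proof.* We use Hájek's (1960) central limit theorem in the following form. If $\sum_ia_i^2=O(1)$, $\max_i|a_i|\to0$, and the variance of $\sum_i(Z_i-p_1)a_i$ converges, then this sum has a centered normal limit with that variance.

Put $\xi_z=\{e_z(v_z)-\beta_z^\top\bar X_z\}/(\omega_z\sigma_z)$. The population variance of $W_{i,z}(v_z)$ is at most $v_z(1-v_z)$. So $\|\beta_z\|^2\le v_z(1-v_z)$ and $\operatorname{var}(\xi_z)\le1$. Each $\xi_z$ is a sum of the above form, with
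$$\max_i|a_i|=O\big\{(n\sigma_z)^{-1}+n^{-1/2}\max_i\|X_i\|\big\}\to0 .$$
Thus every subsequence has a further subsequence along which $\xi=(\xi_0,\xi_1)$ converges in law to a centered Gaussian vector with variances at most one.

Center $\Gamma$ at $(v_0,v_1)$ and divide coordinate $z$ by $\omega_z\sigma_z$. The endpoints of the resulting curve diverge, because $\sigma_z=o\{v_z(1-v_z)\}$. Extend it by monotone rays and call it $\Gamma^*$.

By Lemma 4, uniformly over bounded $w\in\Gamma^*$,
$$\frac{U_z(v_z+\omega_z\sigma_zw_z)-v_z-\beta_z^\top\bar X_z}{\omega_z\sigma_z}=w_z+\xi_z+o_P(1).$$
Hence, outside an event of vanishing probability, $U(\Gamma)$ meets the box whenever $\operatorname{dist}_\infty(-\xi,\Gamma^*)\le\zeta-\varepsilon$.

This distance is 1-Lipschitz in $\xi$ for every curve. Skorokhod's representation and Lemma 3 therefore bound the lower limit of the probability from below by $2\Phi(\zeta-2\varepsilon)-1$. Let $\varepsilon\to0$. ∎

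*Proof of Theorem 3.* Fix $\gamma<\eta$. By Hájek's theorem, the endpoints of $J_z(\gamma)/n_z$ are $k_z/n\pm\Phi^{-1}(1-\gamma/2)\sigma_z+o(\sigma_z)$, where $\sigma_z=\sigma_z(k_z/n)$.

By Theorem 2, the size is attained by a population without ties, whose graph $\Gamma_n$ passes through $(k_0/n,k_1/n)$. Lemma 5, with $d=0$ and level $\gamma$, shows that the size is at most $\gamma+o(1)<\eta$. Hence $\liminf\gamma_n\ge\gamma$. By construction $\gamma_n\le\eta$. ∎

*Proof of Theorem 6(i).* We first show that, for any $h_n=o(V_z)$,
$$\sup_{|v-v_z|\le h_n}\|\widehat\beta_z(v)-\beta_z\|=o_P(\sqrt{V_z}). \tag{3}$$
The vector $\widetilde\beta_z=n_z^{-1}\sum_{Z_i=z}X_i\{W_{i,z}(v_z)-v_z\}$ has mean $\beta_z$ and total variance $O(V_z\max_i\|X_i\|^2/n)=o(V_z)$.

Within arm $z$, the differences $\widehat W_i(v)-W_{i,z}(v_z)$ share a sign. Their mean square is thus at most $|v-U_z(v_z)|$. By the Cauchy–Schwarz inequality,
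$$\|\widehat\beta_z(v)-\widetilde\beta_z\|\le(d/p_z)^{1/2}\big\{|v-U_z(v_z)|^{1/2}+|v-v_z|\big\}.$$
Since $e_z(v_z)=O_P(\sigma_z)=o_P(V_z)$, this proves (3).

As $\bar X_z=O_P(n^{-1/2})$, the intervals $\mathcal B_0(\alpha)$ and $\mathcal B_1(R_n)$ have the form required by Lemma 5. Apply that lemma with $\Gamma=\Gamma_n$. ∎

### B.3 Proof of Theorems 4 and 6(ii)

We treat the two ROC intervals together, taking $\beta_z=0$ and $\omega_z=1$ for the exact one. Up to an error of $1/n$, each is the convex hull of the accepted values $\rho$. Acceptance means that $\widehat\Gamma_n$, or its filled version, meets a box $\mathcal B_0\times\mathcal B_1$. These boxes have two properties.

**(a)** For some $M_n=O_P(1)$, we have $\mathcal B_0\subset\alpha\pm M_n\sigma_0$ and $\mathcal B_1\subset\rho\pm M_n\sigma_1(\rho)$ for all $\rho$. For the exact interval, use $\gamma_n\ge\eta/2$ and Chebyshev's inequality. For the adjusted one, use $\|\widehat\beta_z(v)\|^2\le(d/p_z)v(1-v)$.

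**(b)** Uniformly over $|\rho-R_n|\le ML_n$, the endpoints of $\mathcal B_0$ and $\mathcal B_1$ are, respectively,
$$\alpha+\beta_0^\top\bar X_0\pm\zeta\omega_0\sigma_0+o_P(\sigma_0),\qquad \rho+\beta_1^\top\bar X_1\pm\zeta\omega_1\sigma_1+o_P(\sigma_1).$$
This follows from Theorem 3 or from (3), because $L_n=o(V_1)$.

Write $e_0=e_0(\alpha)$ and $e_1=e_1(R_n)$. Consider points $(\widehat v_0,\widehat v_1)$ of the filled empirical graph with $|\widehat v_0-\alpha|\le M\sigma_0$. By Lemma 4 and monotonicity, their preimages in $\overline\Gamma_n$ have first coordinate $\alpha+O_P(\sigma_0)$. Assumption 1, together with Lemma 4 at the scales $\sigma_0$ and $L_n$, gives uniformly
$$\widehat v_1=R_n+e_1+r_n(\widehat v_0-\alpha-e_0)+o_P(L_n). \tag{4}$$

By (a) and (4), every accepted $\rho$ satisfies $|\rho-R_n|\le O_P(L_n)+M_n\sigma_1(\rho)$. Since $\rho(1-\rho)\le V_1+|\rho-R_n|$ and $nL_n\to\infty$, it follows that $|\rho-R_n|=O_P(L_n)$ uniformly. So (b) applies.

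By (4) and continuity of $\widehat\Gamma_n$, the heights of the graph above $\mathcal B_0$ fill an interval of half-length $\zeta r_n\omega_0\sigma_0$, up to $o_P(L_n)$. A value $\rho$ is accepted when $\mathcal B_1$ meets this interval. The extreme accepted values are therefore
$$R_n+(e_1-\beta_1^\top\bar X_1)-r_n(e_0-\beta_0^\top\bar X_0)\pm\zeta(\omega_1\sigma_1+r_n\omega_0\sigma_0)+o_P(L_n).$$
This proves Theorems 4(i) and 6(ii).

For Theorem 4(ii), Assumption 2 and Lemma 4 give, uniformly over bounded $t$,
$$\widehat G_{z,n}(\theta_{z,n}+t/\sqrt n)=1-v+e_z(1-v)-tf_z/\sqrt n+o_P(n^{-1/2}).$$
By Theorem 3, $J_z/n_z$ has endpoints $1-v\pm\zeta\sigma_z(v)+o(n^{-1/2})$. Hence $|I_z|=2\zeta\sigma_z(v)/f_z+o_P(n^{-1/2})$. Adding the two lengths proves the claim. ∎

### B.4 Proof of Theorem 5

Suppose instead that $\mathbb P(\sqrt n|C_n|>\ell)\to0$ along every sequence in $\mathcal S$.

Let $\upsilon_1,\upsilon_2,\dots$ be independent uniform variables, independent of the assignment, and fix $h=(h_0,h_1)\in\mathbb R^2$. For large $n$, let $\phi_z$ be the increasing bijection of $[0,1]$ that maps $v-h_z/\sqrt n$ to $v$ and is linear on either side. Set
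$$Y_i(z)=F_z^{-1}\{\phi_z(\upsilon_i)\}.$$

Let $\mathbb F_n$ be the empirical distribution function of $\upsilon_1,\dots,\upsilon_n$, and put $\widehat\upsilon=\mathbb F_n^{-1}(v)$. Bahadur (1966) shows that, almost surely,
$$\sup_{|w-v|\le n^{-1/2}\log n}|\mathbb F_n(w)-\mathbb F_n(v)-(w-v)|=O(n^{-3/4}\log n).$$
Also $\widehat\upsilon-v=o(n^{-1/2}\log n)$ almost surely, by the law of the iterated logarithm. Since $F_{z,n}=\mathbb F_n\circ\phi_z^{-1}\circ F_z$, the random sequence of populations lies in $\mathcal S$ almost surely.

By Fatou's lemma, the midpoint $T_n$ of $C_n$ then satisfies
$$\limsup\mathbb P_h\{\sqrt n\,|T_n-\mathrm{QTE}_n(v)|>\ell/2\}\le\eta\qquad\text{for every }h. \tag{5}$$

Define the statistics $S_z=\sqrt n\{1-\widehat G_{z,n}(\theta_z)-v\}$. Bahadur's bound, applied to the whole sample and within each arm, gives
$$\sqrt n(\widehat\upsilon-v)=-\sum_zp_z(S_z+h_z)+o_P(1),\qquad \sqrt n(\theta_{z,n}-\theta_z)=\frac{\sqrt n(\widehat\upsilon-v)+h_z}{f_z}+o_P(1).$$
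With $\kappa=p_0/f_1+p_1/f_0$, it follows that
$$\sqrt n\{\mathrm{QTE}_n(v)-\theta_1+\theta_0\}=\kappa(h_1-h_0)-\Big(\frac1{f_1}-\frac1{f_0}\Big)\sum_zp_zS_z+o_P(1).$$
The second term on the right is observable. So (5) yields estimators $T_n'$ such that, for all $h$ and all $\varepsilon>0$,
$$\limsup\mathbb P_h\{|T_n'-\kappa(h_1-h_0)|>\ell/2+\varepsilon\}\le\eta .$$

Given the assignment, the observed data are two independent samples. Their likelihood is that of binomial samples with success probabilities $v-h_z/\sqrt n$. The model is thus locally asymptotically normal, with information $\mathcal I=\operatorname{diag}[p_z/\{v(1-v)\}]$.

In such a model, the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) gives, for any estimators $T'_n$, any vector $\psi$ and any $w>0$,
$$\sup_h\limsup\mathbb P_h(|T'_n-\psi^\top h|>w)\ge\mathbb P\{|\mathcal N(0,\psi^\top\mathcal I^{-1}\psi)|>w\}.$$
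Here $\psi^\top\mathcal I^{-1}\psi=\kappa^2v(1-v)/(p_0p_1)=(\ell^*/2\zeta)^2$. Hence $\ell/2+\varepsilon\ge\ell^*/2$ for every $\varepsilon>0$, contradicting $\ell<\ell^*$. ∎
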